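\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{definition}[equation]{Definition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\X}{\mathcal{X}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Hb}{\overline{\mathcal{H}}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\THH}{\operatorname{THH}}
\newcommand{\TC}{\operatorname{TC}}
\newcommand{\can}{\mathrm{can}}

\title{A computation of the $p$-rank of $K_{2n}(ku)$ using the free loop space of $K(\Z,3)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

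\begin{document}
\maketitle

\begin{abstract}
In this article, we count the cyclic summands of the even algebraic $K$-groups of connective complex $K$-theory ($ku$) at a prime $p\geq5$. The $p$-rank of $K_{2n}(ku)$ has order of magnitude $\sqrt n$, and is given up to $O(\log n)$ by an explicit self-similar Cantor function. In $p-3$ of the $p-1$ Adams eigenspaces of $K_{2n}(ku_p;\Z_p)$ we determine the rank exactly. We obtain these results by locating the infinite towers of the $v_1$-Bockstein spectral sequence that starts from the computations of Ausoni and Rognes. The towers come from the free loop space of $K(\Z,3)$, and we read their divisibility by $v_1$ from the poles of a power series attached to a formal group of height two.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Overview}

Let $ku$ be the connective complex $K$-theory spectrum, $p\geq5$ a prime, and $\ell$ the Adams summand of $ku_p$. The topological Hochschild homology of these rings was computed in two steps: first with finite coefficients \cite{MS,Aus05}, then integrally, through Bockstein spectral sequences, by Angeltveit, Hill and Lawson \cite{AHL}, Chaminadour \cite{Cha} and Lee \cite{Lee}. For algebraic $K$-theory, which motivates these computations, the first step is due to Ausoni and Rognes \cite{AR02} and Ausoni \cite{Aus10}. They showed that the mod $(p,v_1)$ homotopy groups of $\TC(\ell)$ and $\TC(ku)$ are free of finite rank over $P(v_2)$. Hahn, Raksit and Wilson \cite{HRW} recast the computation for $\ell$ in terms of syntomic cohomology, and raised the question of removing the coefficients.

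In this article, we locate the infinite towers of the Bockstein spectral sequence
\[
 V(1)_*\TC(ku)\otimes P(v_1)\Rightarrow\pi_*(\TC(ku);\F_p),
\]
and we deduce the number of cyclic summands of the even $K$-groups. The answer (Theorem~\ref{thm:main}) is
\[
 \dim_{\F_p}K_{2n}(ku)/p=2\,\Gamma\Big(\frac n{p+1}\Big)+2\,\Gamma\Big(\frac n{p^2+p}\Big)+O(\log n),
\]
where $\Gamma$ is an explicit Cantor function satisfying $\Gamma(p^2x)=p\,\Gamma(x)$. The $p$-rank thus lies between two positive multiples of $\sqrt n$ for large $n$, and its ratio to $\sqrt n$ has no limit. By contrast, the $p$-ranks of the $K$-groups of a ring of integers are bounded.

In each even degree, all but two of the $p-1$ Adams eigenspaces of $K_*(ku_p;\Z_p)$ obey an exact formula (Theorem~\ref{thm:exact}). It gives the rank of $K_{2i-2}(\ell;\Z_p)$ whenever $i\not\equiv0,1$ modulo $p-1$. In the two remaining eigenspaces we find the rank only up to $O(\log n)$. We do not compute the orders of the cyclic summands.

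Devalapurkar and Raksit \cite{DR} computed $L_{K(1)}K(ku_p)$. Their result shows that there are infinitely many towers, but not where they begin; Ausoni's result allows $O(n)$ of them to begin below degree $n$. To compare the two, we use the map of rings $\Sph[\CP^\infty]\to ku$, which was used for rational $K$-theory in \cite{AR12}. The topological cyclic homology of its source is essentially the suspension spectrum of
\[
 X=\big(LK(\Z,3)\big)_{hS^1}.
\]
At height one, $X$ looks like $\CP^\infty\times\CP^\infty$, so that the towers are indexed by homogeneous functions $\Z_p^2\to\F_p$. At height two, the two spaces differ by a twist. The passage from one height to the other is multiplication by a power series $\Theta(t,s)$ with poles along $v_1=0$. The orders of these poles solve an optimization problem on base $p$ digits, which is the origin of $\Gamma$.

In Section~\ref{sec:tc}, we set up the tools we need from topological cyclic homology. In Section~\ref{sec:review}, we review the known computations for $\ell$ and $ku$ and put them in the form we will use. Section~\ref{sec:weights} is purely algebraic and computes the poles. We apply it to $K(ku)$ in Section~\ref{sec:K}.

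We note that $X$ is the classifying space for $T$-duality of Bunke and Schick \cite{BS}, and that the twist is the one studied by Sati and Westerland \cite{SW,Wes}. The series $\Theta$ is a formal group version of the canonical splitting of a biextension that underlies the sigma function of Mazur and Tate \cite{MT}. Digit functions similar to ours occur in the work of Nicolas and Serre on modular forms mod $2$ \cite{NiSe}.

\subsection{Notations and conventions}

Throughout, $p\geq5$. Spaces and spectra are implicitly $p$-completed, except in the expression $K_{2n}(ku)$. We write $\Sph[Z]=\Sigma^\infty_+Z$ and $V(1)=\Sph/(p,v_1)$. Implied constants depend only on $p$. We will use the following notations:
\begin{itemize}
\item $P(x)$ is a polynomial algebra over $\F_p$, and $\Delta\subset\Z_p^\times$ is the group of roots of unity;
\item $\doteq$ is equality up to a factor in $\F_p^\times$;
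\item a congruence $\equiv$ between integers is modulo $p-1$ unless stated otherwise, and $\{a\}$ is the integer in $[1,p-1]$ congruent to $a$.
\end{itemize}
For a real number $r=\sum_kr_kp^k\geq0$ written in base $p$, without an infinite tail of digits $p-1$, we put
\[
 m(r)=\sum_k\phi(r_k)p^{2k},\qquad
 \phi(a)=\begin{cases}a&\text{if }a\leq\frac{p-1}2,\\ a+\frac{p-1}2&\text{if }a\geq\frac{p+1}2.\end{cases}
\]
The function $m$ is strictly increasing. Its inverse
\[
 \Gamma(x)=\sup\{r: m(r)\leq x\}
\]
is continuous, nondecreasing, locally constant off a closed set of measure zero, and satisfies $\Gamma(p^2x)=p\,\Gamma(x)$. For integers $r\geq0$ and $n\geq 0$ we put
\[
 e(2r)=p\,m(r),\qquad e(2r+1)=p\,m(r)+1,\qquad \mu_n=p(p+1)e(n).
\]

\section{Topological cyclic homology}\label{sec:tc}

\subsection{Frobenius lifts and free loop spaces}

Let $M$ be a bounded below cyclotomic spectrum, with Frobenius $\varphi\colon M\to M^{tC_p}$. By \cite{NS}, $\TC(M)$ is the fiber of $\can-\varphi^{hS^1}\colon M^{hS^1}\to M^{tS^1}$, and the norm identifies the fiber of $\can$ with $\Sigma M_{hS^1}$. Let $JM$ be the fiber of $\varphi$. Both $\can$ and $\varphi^{hS^1}$ are canonically null on $\Sigma(JM)_{hS^1}$, which gives a natural map
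\[
 \iota\colon\Sigma(JM)_{hS^1}\to\TC(M).
\]
It is an equivalence when $M^{tC_p}=0$.

Suppose that $\varphi$ has an equivariant lift $\tilde\varphi\colon M\to M^{hC_p}$. Then $JM$ is the pullback $M\times_{M^{hC_p}}M_{hC_p}$, and $1-\tilde\varphi^{hS^1}$ induces a map
\[
 \rho\colon\TC(M)\to\Sigma M_{hS^1}.
\]

\begin{lemma}\label{lem:rhoiota}
The composite $\rho\iota$ is the difference of the maps induced on homotopy orbits by the projections $JM\to M$ and $JM\to M_{hC_p}$.
\end{lemma}
\begin{proof}
The nullhomotopies of $\can$ and of $\can\circ\tilde\varphi^{hS^1}$ are given separately, so $\rho\iota$ is a difference of two maps to the fiber of $\can$. The first is induced by $JM\to M$. The second is the norm of $JM$ followed by $(JM)^{hS^1}\to(M_{hC_p})^{h(S^1/C_p)}=\operatorname{fib}(\can)$. We conclude by naturality of the norm.
\end{proof}

From now on we put
\[
 Y=K(\Z,3),\qquad R=\Sph[\Omega Y]=\Sph[\CP^\infty],\qquad X=(LY)_{hS^1}.
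\]
The cyclotomic $E_\infty$-ring $\THH(R)=\Sph[LY]$ has a Frobenius lift, given by the $p$-th power map on loops. The quotient of $LY$ by the constant loops is $\Omega Y$ with the trivial action. Hence
\[
 X\to BS^1\times\Omega Y=\CP^\infty\times\CP^\infty
\]
is a principal $Y$-bundle, trivial over both axes. Its class is, up to sign, the product of the two generators, because the circle action takes the generator of $\pi_2LY$ to the generator $\sigma_1$ of $\pi_3Y$.

\begin{proposition}[Bökstedt, Hsiang and Madsen]\label{prop:bhm}
Let $\X$ be the fiber of the circle transfer followed by evaluation, $\Sigma\Sph[X]\to\Sph[LY]\to\Sph[Y]$. Then $\TC(R)\simeq\Sph[Y]\vee\X$ as $\Sph[Y]$-modules. The map $\rho$ is null on $\Sph[Y]$, and is the natural map on $\X$.
\end{proposition}
\begin{proof}
By \cite{BHM} or \cite[Section IV.3]{NS}, $\TC(R)$ is the pullback of the transfer along the self-map $1-\tilde\varphi$ of $\Sph[LY]$. On $LY\simeq Y\times\Omega Y$ the $p$-th power map is $\mathrm{id}\times p$. So $1-\tilde\varphi$ is null on $\Sph[Y]$ and is an equivalence on the complementary summand. All these maps are natural in the unbased space $Y$, hence commute with translations.
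\end{proof}

We let $(\zeta,\zeta')\in\Delta\times\Delta$ act on the $p$-completed circle by $\zeta$ and on $Y$ by $\zeta\zeta'$. It then acts on $BS^1\times\Omega Y$ by $(\zeta,\zeta')$, and on the cofiber sequence
\begin{equation}\label{eq:cof}
 \Sigma^{-1}\Sph[Y]\to\X\to\Sigma\Sph[X],
\end{equation}
where the last suspension is by the adjoint sphere. For $A,B\in\Z/(p-1)$, the \emph{summand of type $(A,B)$} of these spectra is the one on which the group acts by $\zeta^{A+1}\zeta'^B$. For $\Sigma^{-1}\Sph[Y]$ it vanishes unless $B=A+1$. The $E_\infty$-map $R\to ku$ takes multiplication by $a\in\Z_p^\times$ on $Y$ to the Adams operation $\psi^a$.

\subsection{Syntomic cohomology and its Frobenius}

Let $T=\TC(ku)$. The motivic filtration of \cite{HRW} has graded pieces $\Z_p(i)[2i]$, and gives a spectral sequence
\[
 H^s(\Z_p(i))\Rightarrow\pi_{2i-s}T.
\]
We call $i$ the \emph{weight}. We put $C(i)=\Z_p(i)/p$ and $C=\bigoplus_iC(i)$. This is a complex of $P(v_1)$-modules, with $v_1$ of weight $p-1$.

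We will use the following model. Let $D^\bullet$ be the descent diagram of the evenly free map $\THH(ku)\to\THH(ku/MU)$; its terms are even and free over $ku$ \cite{Lee}. Let $\tilde D^n=(D^n)^{tC_p}\wedge_{\THH(ku)}D^n$, formed along $\varphi$. The filtration is obtained by applying $\tau_{\geq2i}$ to
\begin{equation}\label{eq:model}
 \can,\varphi\colon(D^\bullet)^{hS^1}\rightrightarrows(\tilde D^\bullet)^{hS^1}
\end{equation}
and taking the limit. This is a diagram of even $E_\infty$-rings without $p$-torsion. The $p$-th power map on their mod $p$ homotopy defines a multiplicative chain map
\[
 \Phi\colon C(i)\to C(pi).
\]

\begin{lemma}\label{lem:Q}
There is a natural operation $Q$ on $\pi_{-1}$ of $K(1)$-local $E_\infty$-$KU$-algebras with the following property. If $U\to\lim_dU_d$ is a map to the limit of a diagram of such algebras, all even and without $p$-torsion, then the edge map $\pi_{-1}U\to\lim^1_d\pi_0U_d/p$ takes $Q$ to the $p$-th power map.
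\end{lemma}
\begin{proof}
McClure's operation on odd classes suspends to the additive operation $\psi$ on even classes, and $\psi(a)$ is congruent to $a^p$ mod $p$ \cite[IX.3.3]{BMMS}. It is therefore induced by a natural pointed self-map of the space $\Omega^\infty\Sigma U$ which is $\psi$ on $\pi_1$. The claim is the naturality of the Bousfield--Kan spectral sequence for this self-map.
\end{proof}

\section{Review of the results on $\ell$ and $ku$}\label{sec:review}

A class of weight $i$ on which $\psi^\zeta$ acts by $\zeta^B$, for $\zeta\in\Delta$, is said to have \emph{type} $(A,B)$, where $A\equiv i-1-B$. The same term applies to homotopy classes of degree $2i-1$. Multiplication by $v_1$ preserves types. We call a type
\begin{itemize}
\item \emph{special} if $B=A+1$, that is $i\equiv2B$,
\item \emph{diagonal} if $B=A$, that is $i\equiv2B+1$,
\item \emph{generic} otherwise.
\end{itemize}

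\subsection{Topological cyclic homology of $ku$ modulo $p$ and $v_1$}

The following is Ausoni's computation of $V(1)_*T$ \cite{Aus10}, with the motivic grading determined by Schrimpel \cite{Sch}. The part with $B=0$ is the computation for $\ell$ \cite{AR02,HRW}.

\begin{theorem}\label{thm:ausoni}
The algebra $H^*(C/v_1)$ is concentrated in degrees $0$ to $3$, and its motivic spectral sequence collapses. It is free of finite rank over $H^0=P(b)$, where $b$ has weight $p+1$, has $B=1$, and satisfies $b^{p-1}\doteq v_2$. The module $H^3$ is generated by $\partial\lambda_1a_1$, and $H^1$ has the following basis, where $0<d<p$ and $0<n<p-1$.
\[
\begin{array}{c|cccccc}
 &\partial&t^d\lambda_1&\lambda_1&t^{p^2-p}\lambda_2&\sigma_n&a_1\\\hline
 \text{weight}&0&p-d&p&p&n+1&p+2\\
 B&0&0&0&0&n&1
\end{array}
\]
The class $b$ comes from $V(1)_{2p+2}Y$, the class $\sigma_1$ from $\pi_3Y$, and $\partial$ from the bottom cell of $\X$. The Adams--Novikov classes $h_0$ and $h_1$ of $V(1)$ have nonzero images.
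\end{theorem}

Thus $H^0$ occurs only in special types, $H^3$ contributes only to homotopy groups of diagonal type, and the part of $H^1$ of diagonal types has rank $4$ over $P(b)$. Since $C$ is $v_1$-complete, $C(i)$ vanishes for $i<0$ and has finite cohomology, in degrees $0$ to $3$.

We write $\hat C/v_1^r=v_2^{-1}(C/v_1^r)$, and $\hat C/v_1^\infty$ for the colimit. By \cite[Theorem 1.3.6]{HRW}, $L_2^f\TC(\ell)\simeq L_2\TC(\ell)$. As $L_2$ is smashing, the same holds for the $\TC(\ell)$-module $T$. Hence $K(2)$-localization of $T/(p,v_1^r)$ inverts $v_2$, and there are edge maps
\[
 \pi_{2i-s}\big(L_{K(2)}T/(p,v_1^r)\big)\to H^s(\hat C/v_1^r)_i,\qquad s=0,1,\quad r\leq\infty,
\]
where the subscript is the weight.

\begin{lemma}\label{lem:mrw}
\begin{enumerate}
\item For $i\geq1$, $H^0(\hat C/v_1^\infty)_i$ has dimension at most $1+\log_pi$.
\item The classes $\partial b^k/v_1$ are nonzero in $H^1(\hat C/v_1^\infty)$.
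\item The map $H^s(C/v_1^\infty)_i\to H^s(\hat C/v_1^\infty)_i$ is bijective for $s=0$ and injective for $s=1$, provided that $i\geq0$ or that the type is not special.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $l_0=1$ and $l_\nu=p^\nu+p^{\nu-1}-1$ for $\nu\geq1$. By \cite[Section 5]{MRW}, in the $v_1$-Bockstein spectral sequence of $v_2^{-1}BP_*/(p,v_1^\infty)$ the class $v_2^{p^\nu}$ supports a differential of length $l_\nu$. Up to a unit, its value is $h_1$ for $\nu=0$, and $v_2^{(p-1)p^{\nu-1}}h_0$ for $\nu\geq1$. By naturality and the Leibniz rule, the spectral sequence for $\hat C$ has
\[
 d^1(b^s)\doteq b^{s-p+1}h_1,\qquad d^{l_\nu}(b^{sp^\nu})\doteq b^{(sp-p+1)p^{\nu-1}}h_0
\]
for $s$ prime to $p$. These targets are linearly independent. So all these differentials are nonzero, and there are no others on $H^0$. No target has weight divisible by $p+1$, which proves claim 2.

In weight $i\geq1$, a basis of $H^0(\hat C/v_1^\infty)$ is indexed by the $k$ such that $(p+1)k-i=(p-1)r$ with $1\leq r\leq l_\nu$, where $\nu$ is the $p$-adic valuation of $k$. For each $\nu$ there is at most one such $k$, and there is none if $p^\nu>i$. This proves claim 1.

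The complex $(C/v_1^\infty)_i$ is built from $C/v_1$ in weights greater than $i$. For these, claim 3 holds by Theorem~\ref{thm:ausoni}, and the five lemma concludes.
\end{proof}

\subsection{The $v_1$-periodic homotopy of $\TC(ku)$}

For a spectrum $Z$, write $\Pi(Z)=v_1^{-1}\pi_{2i-1}(Z/p)$; it depends only on $i$ modulo $p-1$. We work in one type at a time.

Pairing with the powers of the tautological line bundle identifies $K_0(\CP^\infty;\F_p)$ with the locally constant functions $\Z_p\to\F_p$. Since $Y$ is $K(1)$-acyclic, $K_0(X;\F_p)$ consists of such functions $f(x,y)$ of two variables, with $x$ corresponding to $BS^1$ and $y$ to $\Omega Y$. Taking invariants of the Adams operations, the part of type $(A,B)$ of $\Pi(\Sigma\Sph[X])$ is
\[
 \HH_{A,B}=\left\{f\colon\Z_p^2\to\F_p\text{ locally constant}\;\middle|\;
 \begin{aligned}f(ax,ay)&=f(x,y),&&a\in1+p\Z_p\\ f(\zeta x,\zeta'y)&=\zeta^A\zeta'^Bf(x,y),&&\zeta,\zeta'\in\Delta\end{aligned}\right\}.
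\]
In formulas for such functions, reduction mod $p$ is understood. Define commuting operators by $F_xf(x,y)=f(x/p,y)$ and $F_yf(x,y)=f(x,y/p)$, extended by zero, and put
\[
 \Hb=\HH/(F_x-F_y)\HH.
\]
Both operators induce the same operator $F$ on $\Hb$.

The next proposition makes explicit the computation of $L_{K(1)}K(ku_p)$ in \cite{DR}. The first half of the proof is the argument of that paper, itself modeled on \cite{AMMN}.

\begin{proposition}\label{prop:K1}
Let $\Pi'\subset\Pi(T)$ be the image of $\Pi(\TC(R))$. It has codimension at most $1$ in type $(0,0)$, and is everything in the other types. The map $\rho$ sends the kernel of $\Pi(\TC(R))\to\Pi'$ onto $(F_x-F_y)\HH$. The induced map $\bar\rho\colon\Pi'\to\Hb$ is an isomorphism, except in type $(-1,0)$, where its kernel and cokernel have dimension at most $2$.
\end{proposition}
\begin{proof}
Let $I$ be the fiber of $\THH(R)\to\THH(ku)$, and let $j$ be the connective image of $J$ spectrum, with trivial cyclotomic structure. Smashing with $j$ does not change $L_{K(1)}\TC$. By \cite[Theorems 0.1.4 and 0.3.2]{DR}, there is a map of cyclotomic $E_\infty$-rings $j\to\THH(\Z)$ which is an equivalence on $(-)^{tC_p}$, and whose cofiber $j'$ is nilpotent mod $(p,v_1)$ as an $S^1$-spectrum. In particular, $M^{tC_p}$ is a $\Z$-module for every $j$-module $M$ with circle action, so that $JM\to M$ is a $K(1)$-equivalence.

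For $M=I\wedge j'$, the $\Z$-module $M^{tC_p}$ vanishes mod $(p,v_1)$. It is therefore zero, and $\iota$ is an equivalence. For $M=I\wedge\THH(\Z)$, the source of $\iota$ is $K(1)$-acyclic. So is the target, because $L_{K(1)}\TC$ of a connective $\Z$-algebra depends only on its $\pi_0$ \cite{LMMT,DGM}. Hence $\iota$ is a $K(1)$-equivalence for $M=I\wedge j$, and there is a $K(1)$-local cofiber sequence
\[
 \Sigma I_{hS^1}\xrightarrow{\ \iota\ }\TC(R)\to T.
\]

By Snaith's theorem, $KU$ is a localization of $R$. So $\THH(R)\to\THH(ku)$ is $K(1)$-locally the map $R\to KU$ with trivial actions, and on $K$-homology it restricts functions of $y$ to $\Z_p^\times$. Thus $K_0(I_{hS^1};\F_p)$ consists of the functions supported on $\Z_p\times p\Z_p$, and $\Pi(\Sigma I_{hS^1})=F_y\HH$. The quotient $\Pi(T)/\Pi'$ embeds in $H^1(\Z_p^\times;-)$ of these functions. The action is free away from the origin, so this group is $\F_p$ in type $(0,0)$ and zero otherwise.

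We compute $\rho\iota$ with Lemma~\ref{lem:rhoiota}. The first map is the inclusion. On $L_{K(1)}\THH(R)=L_{K(1)}\Sph[\Omega Y]$, the Frobenius lift is multiplication by $p$ on $\Omega Y$ followed by the constant map to the $C_p$-fixed points, and the $C_p$-norm is an equivalence. So the second map is multiplication by $p$ on $\Omega Y$, smashed with the $K(1)$-local transfer along $BS^1\to B(S^1/C_p)$. In $K$-cohomology, this transfer takes a representation to its $C_p$-invariants. The second map therefore sends $f$ to $f(x/p,py)$, extended by zero, and
\[
 \rho\iota(F_yg)=F_yg-F_xg.
\]
Finally, the fiber of $\rho$ is $K(1)$-locally $\Sph\vee\Sigma^{-1}\Sph$. On $\Pi$, the kernel of $\rho$ is spanned by $h_0$ and $\partial$, and its cokernel embeds in $\Pi(\Sph)=\F_p\{h_0\}$. These classes have type $(-1,0)$.
\end{proof}

Define $f_n\in\HH_{A,B}$ to be zero unless $x$ and $y$ are units, where
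\[
 f_n(x,y)=x^Ay^B\binom{\frac1p\log(x/y)}{n}.
\]
The operator $N=\psi^{\exp(-p)}-1$ satisfies $Nf_n=f_{n-1}$ and $Nf_0=0$. Let $g_0=x^ay^c$, where $a\equiv A$, $c\equiv B$ and $0\leq a,c\leq p-2$.

\begin{lemma}\label{lem:free}
The module $\Hb_{A,B}$ is free over $\F_p[F]$ on $g_0,f_1,f_2,\dots$, and $g_0=f_0$ modulo $F$.
\end{lemma}
\begin{proof}
By Mahler's theorem, the $f_n$ are a basis of the functions in $\HH_{A,B}$ supported on units. A function vanishing on both axes vanishes near them. So the $F_x^kF_y^lf_n$ are a basis of such functions. The restriction of any element of $\HH_{A,B}$ to the axes agrees with that of an element of $\F_p[F_x,F_y]g_0$. Moreover, $f_0$ is obtained from $g_0$ by applying $1-F_x$ if $a=0$, and $1-F_y$ if $c=0$. Hence $\HH_{A,B}$ is free over $\F_p[F_x,F_y]$ on the listed elements.
\end{proof}

\begin{proposition}\label{prop:frob}
In weights $i\not\equiv0$, the map $\Hb\cong\Pi'\to H^1(v_1^{-1}C)$ takes $F$ to $\Phi$.
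\end{proposition}
\begin{proof}
Let $U=L_{K(1)}(KU\wedge R)$, with trivial action. The ring $L_{K(1)}(KU\wedge\TC(R))$ maps to the equalizer of the two maps $\can$ and $\can\circ\tilde\varphi^{hS^1}$ from $U^{hS^1}$ to $U^{tS^1}$. The edge map, followed by passage to polar parts in $(\pi_0U/p)((q-1))$, is $\rho$ up to sign. Here $q$ is the tautological line bundle on $BS^1$, and a polar part $P$ corresponds to the function $x\mapsto\operatorname{Res}_{q=1}(Pq^x\,dq/q)$. The $p$-th power map is the identity on $\pi_0U/p$. By the Cartier formula for residues, $P\mapsto P^p$ therefore corresponds to $F_x$. The completed $K$-homology of $\TC(R)$ is torsion-free, so mod $p$ classes lift to it. Lemma~\ref{lem:Q} now shows that $Q$ acts mod $p$ by $F_x$, up to multiples of the class $\partial$ of weight $0$.

Next apply $L_{K(1)}(KU\wedge-)$ to \eqref{eq:model}, and let $C'$ be the resulting complex mod $p$. By Lemma~\ref{lem:Q} again, $Q$ corresponds to $\Phi$ on $H^1(C')$. It remains to see that $H^1(v_1^{-1}C)\to H^1(C')$ is injective in our weights. The terms of $C'$ are $\Z_p^\times$-Galois extensions of those of $v_1^{-1}C$, so the kernel is $H^1(\Z_p^\times;H^0(C')_i)$. If it is nonzero, then $H^0(C')_i$ has nonzero $\Delta$-invariants. As $1+p\Z_p$ is a pro-$p$ group, it then has nonzero $\Z_p^\times$-invariants. But $H^0(v_1^{-1}C)=P(v_1^{\pm1})$ by the proof of Lemma~\ref{lem:mrw}, so $i\equiv0$.
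\end{proof}

\section{Weights of distributions on a formal group}\label{sec:weights}

In this section we set $v_1=1$ and measure the size of everything by powers of $v_2$. Let $\LL=\F_{p^2}((z^{-1}))$ and $v_2=z^{p^2-1}$. Let $\|\cdot\|$ be the degree in $z$, extended to an algebraic closure $\bar\LL$. We write $\xi\sim\xi'$ when $\|\xi-\xi'\|<\|\xi\|$.

Let $G$ be the $p$-typical formal group law over $\F_p[v_2]$ with $[p](t)=t^p+_Gv_2t^{p^2}$. The coefficient $\xi$ of a monomial of degree $d$ in $t+_Gt'$ or in $[p](t)$ has $\|\xi\|\leq d-1$, and vanishes unless $d\equiv1$. We call a power series \emph{integral} if each of its coefficients $\xi$ in degree $d$ has $\|\xi\|\leq d$.

We fix a series $\Theta(t,s)=\sum\theta_{a,c}t^as^c$ with the following properties. It will be constructed in Proposition~\ref{prop:theta}.
\begin{itemize}
\item[(T1)] $\Theta(t,s)=\Theta(s,t)$ and $\Theta(t,0)=1$.
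\item[(T2)] $\Theta(t+_Gt',s)/\Theta(t,s)\Theta(t',s)$ is integral.
\item[(T3)] $\theta_{a,c}\in z^{(p+1)a}\F_{p^2}((v_2^{-1}))$.
\item[(T4)] The element $b=\theta_{1,1}$ has $\|b\|=p+1$.
\end{itemize}
By (T1) and (T3), $\theta_{a,c}=0$ unless $a\equiv c$. By (T2), $\Theta([p]t,s)/\Theta(t,s)^p$ is integral.

\subsection{Matchings and the coefficients of $\Theta$}

\begin{definition}
A \emph{matching} $M$ is a finite multiset of ordered pairs $(p^k,p^l)$ with $k,l\geq0$. Its \emph{bidegree} is the sum of the pairs, its \emph{size} is $\sum(p^k+p^l)$, and its \emph{value} is $\sum p^{k+l}$. It is \emph{reduced} if no number occurs $p$ times as a first entry or $p$ times as a second entry. We write $\theta_M=\prod\theta_{p^k,p^l}$, and $M!$ for the product of the factorials of the multiplicities.
\end{definition}

\begin{lemma}\label{lem:poly}
One can write $\theta_{a,c}=\sum\kappa_M\theta_M$, summed over the matchings of bidegree at most $(a,c)$, with $\|\kappa_M\|\leq a+c-\operatorname{size}(M)$, and with $\kappa_M=1/M!$ when $M$ is reduced of bidegree $(a,c)$.
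\end{lemma}
\begin{proof}
We use induction on $a+c$. The claim is clear if $ac=0$, or if $a$ and $c$ are both powers of $p$. Otherwise, by symmetry, assume that $a$ is not a power of $p$, and choose a nonzero digit $a_k$ of $a$. The coefficient of $t^{p^k}t'^{\,a-p^k}s^c$ in (T2) gives
\[
 a_k\theta_{a,c}=\sum_{c'}\theta_{p^k,c'}\theta_{a-p^k,c-c'}+\cdots.
\]
Each omitted term is a product of coefficients of $\Theta$, of total bidegree at most $(a,c)$ and of total degree $a+c-d$ for some $d>0$, times a scalar $\xi$ with $\|\xi\|\leq d$. The induction hypothesis gives the expansion and the bound.

Let $M$ be reduced of bidegree $(a,c)$. It occurs only in the displayed sum. There the first factor must be a single pair of $M$ with first entry $p^k$. The multiplicities of these pairs add up to $a_k$, so the coefficient of $\theta_M$ is $a_k/M!$.
\end{proof}

\begin{lemma}\label{lem:ckl}
We have $\theta_{p^k,p^l}\sim b^{p^{k+l}}$.
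\end{lemma}
\begin{proof}
We use induction on $k+l$, and may assume $l\geq1$. Put $\operatorname{ex}(a,c)=\|\theta_{a,c}\|-a-c$. Let $l'\leq l$, and let $(a,c)$ be at most $(p^k,p^{l'})$ but different from it. A matching of bidegree at most $(a,c)$ has value at most $p^{k+l'-1}$. By induction and Lemma~\ref{lem:poly},
\[
 \operatorname{ex}(a,c)\leq(p+1)p^{k+l'-1},\qquad\text{whereas}\quad\operatorname{ex}(p^k,p^{l-1})\geq(p-1)p^{k+l-1}.
\]
Write $\Theta([p]t,s)=\Theta(t,s)^pU$ with $U$ integral, and compare the coefficients of $t^{p^{k+1}}s^{p^l}$. On the left we find $\theta_{p^k,p^l}$, and on the right $\theta_{p^k,p^{l-1}}^p$. Every other term $\xi$ on either side has
\[
 \|\xi\|\leq p^{k+1}+p^l+(p+1)p^{k+l-1}<\|\theta_{p^k,p^{l-1}}^p\|.
\]
Hence $\theta_{p^k,p^l}\sim\theta_{p^k,p^{l-1}}^p$.
\end{proof}

So $\|\theta_M\|$ is $p+1$ times the value of $M$, and we need to maximize the value.

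\begin{lemma}\label{lem:opt}
Let $r=\sum r_kp^k$ be a nonnegative integer. The largest value of a matching of size at most $2r$ is $m(r)$. Write $r_k=d_k+\frac{p+1}2o_k$ with $0\leq d_k\leq\frac{p-1}2$ and $o_k\in\{0,1\}$. The optimal matchings are those made, for each $k$, of $d_k$ pairs $(p^k,p^k)$ and $o_k$ pairs with entries $p^k$ and $p^{k+1}$, in either order.
\end{lemma}
\begin{proof}
Sizes are even, and an optimal matching has size $2r$, since otherwise we could add $(1,1)$. It contains no pair with entries $p^k$, $p^l$ and $k\geq l+2$, because the pair with entries $p^{k-1}$, $p^{l+1}$ has the same value and a smaller size. Let $d_k$ and $o_k$ be the numbers of pairs of the two remaining kinds. They contribute $2(d_k+\frac{p+1}2o_k)p^k$ to the size and $(d_k+po_k)p^{2k}$ to the value.

Each of the following exchanges increases the value without increasing the size:
\begin{itemize}
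\item $\frac{p+1}2$ pairs of the first kind for one of the second;
\item two pairs of the second kind for $(p^{k+1},p^{k+1})$;
\item one pair of the second kind and $\frac{p-1}2$ of the first for $(p^{k+1},p^{k+1})$.
\end{itemize}
Hence $d_k\leq\frac{p-1}2$ and $d_k+\frac{p+1}2o_k\leq p-1$. The latter number is thus $r_k$, and $d_k+po_k=\phi(r_k)$.
\end{proof}

\begin{proposition}\label{prop:coeff}
If $a+c=2r$, then $\|\theta_{pa,pc}\|\leq\mu_{2r}$. If moreover $a\not\equiv m(r)$, then $\|\theta_{pa,pc}\|\leq\mu_{2r}-(p+1)(p^2-2p)$. The sum $S_r$ of the $\theta_{pa,pc}$ with $a+c=2r$ and $a\equiv m(r)$ satisfies $S_r\sim\kappa b^{p^2m(r)}$ for some $\kappa\in\F_p^\times$.
\end{proposition}
\begin{proof}
Consider a term $\kappa_M\theta_M$ of $\theta_{pa,pc}$. The pairs of $M$ with both entries divisible by $p$ form $p$ times a matching $M'$, say of size $2r'$ and value $v$. Each other pair has value less than its size. Therefore
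\[
 \|\kappa_M\theta_M\|\leq(p+1)\big(p^2v+2p(r-r')\big).
\]
Unless $M'$ is optimal for $r$, we have $v\leq m(r)-\max(1,r-r')$, and the term obeys the stronger bound.

If $M'$ is optimal, then $M=pM'$. This matching is reduced, since $d_k+o_k+o_{k-1}\leq\frac{p+1}2$. Both $a$ and $c$ are congruent to its number of pairs, hence to $m(r)$. Summing over the optimal matchings gives $\kappa=2^{\sum o_k}/\prod d_k!$.
\end{proof}

\begin{lemma}\label{lem:flat}
Let $\Theta^\sharp=\sum\theta_{pa,pc}t^{pa}s^{pc}$ and $\Theta^\flat=\Theta/\Theta^\sharp$. Then $\Theta^\flat$ agrees with $\Theta$ modulo $t^ps^p$, and its coefficients $\xi$ in degree $d$ have $\|\xi\|\leq(p+1)d$.
\end{lemma}
\begin{proof}
The first claim follows from (T1). By Lemmas~\ref{lem:poly} and \ref{lem:ckl}, $\|\theta_{1,c}\|\leq(p+1)c$. Differentiating (T2) at $t'=0$ then shows that the coefficients of $t\,\Theta^{-1}\partial\Theta/\partial t$ obey the stated bound; the same holds with $s$. The series $\Theta^\flat$ has the same logarithmic derivatives as $\Theta$. It contains no monomial $t^{pa}s^{pc}$ other than $1$. So these derivatives determine its coefficients recursively, and the bound follows by induction.
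\end{proof}

\subsection{The weight of a homogeneous function}

A \emph{distribution} is a continuous linear form on $\bar\LL[[t,s]]$. Let $\beta_{a,c}$ be the basis dual to the monomials $t^as^c$. Choose an isomorphism $\chi(t)=1+t+\cdots$ from $G$ to the multiplicative group over $\bar\LL$. The formula $f(x,y)=f(\chi(t)^x\chi(s)^y)$ identifies distributions with locally constant functions $\Z_p^2\to\bar\LL$. For $a,c<p$ we have $\beta_{a,c}=x^ay^c/a!\,c!$.

The choices of $\chi$ form a torsor under $1+p\Z_p$ over $\F_p[v_2]$, and $\chi(\zeta t)=\chi(t)^\zeta$ for $\zeta\in\Delta$. Hence, for $f\in\HH_{A,B}$, the coefficient $f(t^as^c)$ lies in $\F_p[v_2]$, and vanishes unless $a\equiv A$ and $c\equiv B$.

\begin{definition}
The \emph{weight} of a distribution $f$ is
\[
 \omega(f)=1+\max_{a,c}\big(\|f(t^as^c\Theta)\|+a+c\big).
\]
We write $f=g+\mathcal O(i)$ when $\omega(f-g)\leq i$. We call $f$ \emph{standard} if $f\doteq b^k\beta+\mathcal O(\omega(f)-1)$, where $\beta$ is $\beta_{l,0}$ or $\beta_{0,l}$ with $0\leq l\leq p-1$.
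\end{definition}

By (T3), an $\F_p$-linear combination of elements $b^kg$, with $g\in\HH_{A-k,B-k}$, has weight congruent to $A+B+1$ if it is nonzero. So in a fixed type, a drop in weight is a drop by at least $p-1$.

For $\alpha,\gamma\leq p-1$, the distribution $h\mapsto\beta_{\alpha,\gamma}(h\Theta)$ is $\sum_r\theta_{r,r}\beta_{\alpha-r,\gamma-r}$, and $\theta_{r,r}\sim b^r/r!$. Thus $\beta_{\alpha,\gamma}$ is standard, and
\begin{equation}\label{eq:base}
 \omega(\beta_{\alpha,\gamma})=1+\max(\alpha,\gamma)+p\min(\alpha,\gamma).
\end{equation}

\begin{lemma}\label{lem:base}
For $0\leq\alpha\leq p-1$ and $1\leq\gamma\leq p-1$, we have
\[
 \beta_{p+\alpha,\gamma}=\theta_{p,1}\beta_{\alpha,\gamma-1}+\mathcal O(p^2+p).
\]
\end{lemma}
\begin{proof}
The coefficients of $\Theta$ that are involved are $\theta_{r,r}$, $\theta_{p+r-1,r}$ and $\theta_{2p-1,1}$. By Lemma~\ref{lem:poly}, $\theta_{p+r-1,r}\sim\theta_{p,1}\theta_{r-1,r-1}$. By (T3), their difference then has degree at most $(p+1)r$. The coefficient of $t^{2p-2}t's$ in (T2) does not involve $\theta_{p,1}$, and gives $\|\theta_{2p-1,1}\|\leq3p-1$. Hence $\|\theta_{2p-1,1}\|\leq p+1$ by (T3).

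So the difference of the two sides, evaluated on $h\Theta$, is a sum of terms $\xi\,\beta_{p+\alpha-a,\gamma-c}(h)$ with $a\geq c$ and $\|\xi\|\leq(p+1)c$. Its weight is at most $1+p+\alpha+p\gamma\leq p^2+p$.
\end{proof}

Fix a type $(A,B)$, and put
\[
 \alpha_n=\{A-e(n)\},\qquad\gamma_n=\{B-e(n)\},\qquad u_n=\mu_n+1+\max(\alpha_n,\gamma_n)+p\min(\alpha_n,\gamma_n).
\]

\begin{theorem}\label{thm:block}
Write $\alpha=\alpha_n$ and $\gamma=\gamma_n$. Assume that $A\neq B$, or that $n$ is even and $\alpha\neq p-1$. Then
\[
 f_n\doteq b^{pe(n)}g+\mathcal O(\mu_n),
\]
where $g=\beta_{\alpha,\gamma}$, except in the following cases. If $n$ is odd and $\gamma=p-1$, then $g=\beta_{\alpha,p-1}+\frac1{\alpha+1}\beta_{\alpha,0}$; and symmetrically if $n$ is odd and $\alpha=p-1$. In particular $f_n$ is standard of weight $u_n$.
\end{theorem}
\begin{proof}
We first find the top terms of $f_n$. Call $\lfloor a/p\rfloor+\lfloor c/p\rfloor$ the \emph{level} of $\beta_{a,c}$ and of $\binom xa\binom yc$. The change of basis between these two families is unitriangular, so they define the same filtration by level.

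Write $x=x_0+px'$ with $0<x_0<p$. The $k$-th digit of $\pm\frac1p\log x$ is $\pm x'_k/x_0$ plus a function of the lower digits of $x'$, and such a function has Mahler degree less than $p^k$. By Lucas's theorem, $\binom{\pm\frac1p\log x}a$ is $(\pm x_0)^{-a}\binom x{pa}$ up to terms of lower level. Vandermonde's identity then gives, up to terms of level less than $n$,
\begin{equation}\label{eq:top}
\begin{aligned}
 f_n&=\sum_{a+c=n}(-1)^cx^{\{A-a\}}y^{\{B-c\}}\beta_{pa,pc}\\
 &=\sum_{a+c=n}(-1)^c\{A-a\}!\,\{B-c\}!\,\beta_{pa+\{A-a\},\,pc+\{B-c\}}.
\end{aligned}
\end{equation}
For the second line, multiplication by $x$ is dual to the invariant derivation $\nabla=(1+t^{p-1}(\cdots))\,\partial/\partial t$, which kills the powers of $t^p$. As $f_n=(xy)^{p-1}f_n$, this also shows that $f_n(t^as^c)=0$ when $p$ divides $a$ or $c$.

We next bound the other terms. Let $t=\tau(\eta)=\sum\tau_k\eta^k$ be inverse to $\eta=\chi(t)-1$. The coefficient of $\eta^{pk}$ in $[p](\tau(\eta))=\tau(\eta^p)$ gives, by induction, $\|\tau_k^p-\tau_k\|\leq2p(k-1)$. Hence $\|\tau_k\|\leq2(k-1)$. Now $f_n$ is an $\F_p$-linear combination of functions $\binom xa\binom yc$ with $a+c\leq n^*$, where $n^*=pn+2p-2$. Therefore
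\begin{equation}\label{eq:lower}
 \|f_n(t^as^c)\|\leq2(n^*-a-c).
\end{equation}

Let $r=\lfloor n/2\rfloor$. By Lemma~\ref{lem:flat},
\[
 f_n(h\Theta)=\sum_{a,c}\theta_{pa,pc}\,f_n(t^{pa}s^{pc}h\Theta^\flat).
\]
Only terms with $a\equiv c$ and $a+c=2r'\leq2r$ occur. By \eqref{eq:lower} and Lemma~\ref{lem:flat}, such a term has weight at most
\[
 1+\|\theta_{pa,pc}\|+(p+1)\big(2p(r-r')+3p-2\big).
\]
If $r'<r$ or $a\not\equiv m(r)$, Proposition~\ref{prop:coeff} bounds this by $1+\mu_{2r}-(p+1)(p^2-5p+2)$. This is less than $\mu_{2r}$ because $p\geq5$. In the remaining terms $a\equiv c\equiv m(r)$, so the sign $(-1)^c$ is constant.

If $n=2r$, these terms only involve the top level \eqref{eq:top}, and $\Theta^\flat$ may be replaced by $\Theta$. We get
\[
 f_n\doteq S_r\beta_{\alpha,\gamma}+\mathcal O(\mu_n).
\]

If $n=2r+1$, they also involve coefficients of $f_n$ of level $2r$. These lie in $\F_p[v_2]$ and have degree at most $6p-8<p^2-1$ by \eqref{eq:lower}, so they are constants. By \eqref{eq:base} they contribute $\mathcal O(\mu_{2r}+p^2)$. The top level contributes $\pm S_r$ times
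\[
 \alpha!\,\{\gamma+1\}!\,\beta_{p+\alpha,\{\gamma+1\}}-\{\alpha+1\}!\,\gamma!\,\beta_{\{\alpha+1\},p+\gamma}.
\]
We apply Lemma~\ref{lem:base} and its mirror image. Up to $\mathcal O(p^2+p)$, this expression is
\[
 \begin{cases}
 \theta_{p,1}\,\alpha!\,\gamma!\,(\gamma-\alpha)\beta_{\alpha,\gamma}&\text{if }\alpha,\gamma\leq p-2,\\
 \theta_{p,1}\big(\alpha!\,\beta_{\alpha,0}+(\alpha+1)!\,\beta_{\alpha,p-1}\big)&\text{if }\gamma=p-1.
 \end{cases}
\]
As $\mu_n=\mu_{2r}+p^2+p$, we get $f_n\doteq S_r\theta_{p,1}g+\mathcal O(\mu_n)$.

In both cases the scalar is $\sim\kappa b^{pe(n)}$ with $\kappa\in\F_p^\times$. By (T3), the difference has degree at most $\mu_n-(p^2-1)$. Since $\omega(g)\leq p^2-1$, it can be absorbed in the error.
\end{proof}

\subsection{Frobenius operators and a standard basis}

We extend $F_x$ to all distributions by $F_xf(x,y)=f(x/p,y)^p$, and similarly for $F_y$.

\begin{lemma}\label{lem:F}
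We have $\omega(F_xf)\leq p\,\omega(f)$ and $\omega(F_yf)\leq p\,\omega(f)$. If $f$ is standard, then one of $F_xf$ and $F_yf$ is standard of weight $p\,\omega(f)$.
\end{lemma}
\begin{proof}
For a series $h$, the series $(1-\nabla^{p-1})h(t,[p]s)$ is a $p$-th power $h_1^p$, and $F_xf(h)=f(h_1)^p$. This is checked on the series $\chi(t)^x\chi(s)^y$. Write $\Theta(t,[p]s)=\Theta^pU$ with $U$ integral. Then
\[
 F_xf(t^as^c\Theta)=f(h_2\Theta)^p,\qquad h_2^p=(1-\nabla^{p-1})\big(t^a([p]s)^cU\big).
\]
The coefficients $\xi$ of $h_2^p$ in degree $d$ have $\|\xi\|\leq d-a-c+p-1$. This gives the first inequality, and the second is symmetric.

For the last claim, $F_x\beta_{0,l}=\beta_{0,l}+\beta_{p-1,l}$ is standard of weight $p(l+1)$ by \eqref{eq:base}. The same holds for $F_y\beta_{l,0}$.
\end{proof}

The numbers $p^ku_n$ need not be distinct, and a coincidence leads to a cancellation. The following definition records its effect.

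\begin{definition}\label{def:w}
For $A\neq B$, define $w_0,w_1,\dots$ recursively. Put
\[
 w_n=\mu_n+1+\min(\alpha_n,\gamma_n)
\]
if $\max(\alpha_n,\gamma_n)=p-1$ and if, in addition, either $n=0$ or $u_n=p^kw_{n'}$ for some $k\geq1$ and $n'<n$. Otherwise put $w_n=u_n$. Let $d_{A,B}(i)$ be the number of pairs $(k,n)$ of nonnegative integers with $p^kw_n\leq i$.
\end{definition}

Note that $\mu_n<w_n<\mu_{n+1}$.

\begin{proposition}\label{prop:basis}
Let $A\neq B$. The numbers $p^kw_n$ are pairwise distinct. There are standard functions $g_{k,n}\in\HH_{A,B}$ of weight $p^kw_n$ whose classes form a basis of $\Hb_{A,B}$.
\end{proposition}
\begin{proof}
If $p$ divides $w_n$, then $w_n=u_n$ and $\max(\alpha_n,\gamma_n)=p-1$. By definition, $w_n$ is then not of the form $p^kw_{n'}$ with $n'<n$. This proves the first claim.

We construct the $g_{k,n}$ by induction on $n$. Given $g_{0,n}$, Lemma~\ref{lem:F} provides standard representatives $g_{k,n}$ of $F^kg_{0,n}$. We take $g_{0,0}=g_0$. For $n\geq1$ with $w_n=u_n$, we take $g_{0,n}=f_n$.

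In the remaining case, assume by symmetry that $\gamma_n=p-1$, and write $\alpha=\alpha_n$ and $e=e(n)$. The function $q=g_{k-1,n'}$ is standard, of type $(e+\alpha,e)$ and of weight $u_n/p=1+(p+1)e+\alpha$. By its type, its leading term is $b^{e'}\beta_{\alpha,0}$ with $e'\equiv e$, or $b^{e'}\beta_{0,p-1-\alpha}$ with $e'\equiv e+\alpha$. In both cases the weight forces $e'=e$, so only the first occurs. Thus $q\doteq b^e\beta_{\alpha,0}+\mathcal O(u_n/p-(p-1))$. As $u_n-p(p-1)\leq\mu_n$, Lemma~\ref{lem:F} gives
\[
 F_yq\doteq b^{pe}(\beta_{\alpha,p-1}+\beta_{\alpha,0})+\mathcal O(\mu_n).
\]
In Theorem~\ref{thm:block}, the coefficient of $\beta_{\alpha,0}$ in $g$ is $0$ or $1/(\alpha+1)$, so it is not $1$. Subtracting a multiple of $F_yq$ from $f_n$ therefore gives a function $g_{0,n}\doteq b^{pe}\beta_{\alpha,0}+\mathcal O(\mu_n)$, which has weight $w_n$.

The classes of the $g_{0,n}$ are obtained from the basis of Lemma~\ref{lem:free} by a unitriangular change of basis over $\F_p[F]$.
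\end{proof}

\section{Algebraic $K$-theory of $ku$}\label{sec:K}

\subsection{Computation of the Morava $E$-theory of $X$}

Let $E$ be the Morava $E$-theory with $E_*=W(\F_{p^2})[[u_1]][z^{\pm1}]$, where $|z|=2$, $v_1=u_1z^{p-1}$ and $v_2=z^{p^2-1}$. Let $\GG$ be the extended stabilizer group; it has $p$-cohomological dimension $4$. Setting $v_1=1$ embeds each homogeneous part of $v_1^{-1}E_*/p$ in $\LL$. An element $\xi$ of degree $2d$ lies in $E_*/p$ if and only if $\|\xi\|\leq d$.

We recall the $E$-theory of $Y$ \cite{RW,HL,Wes}. We have $E^0Y=E_0[[\Xi_0-1]]$ with $\Xi_0$ group-like. An element $g\in\GG$ sends $\Xi_0$ to $\Xi_0^{\det g}$, where $\det\colon\GG\to\Z_p^\times$ is surjective. If $\varpi\in\F_{p^2}^\times\subset\GG$ multiplies $z$ by $\varpi$, then $\det\varpi=\varpi^{p+1}$. Pairing with the powers $\Xi_0^\lambda$ identifies the completed $E$-homology of $Y$ with the continuous functions of $\lambda\in\Z_p$.

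Let $W$ be a principal $Y$-bundle over a finite type base with even cells. The Serre spectral sequence for $E^*W$ collapses. So $\operatorname{Spf}E^0W$ is a torsor under the formal multiplicative group, and it has a section. In other words, there is a unit $\Xi\in E^0W$ on which $Y$ acts through $\Xi_0$. It is unique up to a unit from the base. Up to such units, it is natural, and multiplicative in the class of the bundle. Since $Y$ is $K(1)$-acyclic, $W$ and its base have the same $v_1^{-1}E/p$-cohomology. For $W=X$, the image of $\Xi$ is thus a power series
\[
 \Theta(t,s)\in\LL[[t,s]],
\]
where $t$ and $s$ are the $p$-typical orientations of $BS^1$ and $\Omega Y$.

\begin{proposition}\label{prop:theta}
The unit $\Xi$ can be chosen so that $\Theta$ satisfies (T1)--(T4). After rescaling by $\F_p^\times$, the Hurewicz image of $b\in V(1)_{2p+2}Y$ is the function $\lambda\mapsto\lambda v_1\theta_{1,1}$ modulo $v_1$.
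\end{proposition}
\begin{proof}
The class of the bundle is bilinear and symmetric. This gives (T2), and gives (T1) up to integral units. We first arrange that $\Theta$ is $1$ on both axes. The remaining choices of $\Theta$ form a torsor under an abelian pro-$p$ group. This torsor is preserved by the exchange of $t$ and $s$, and by the substitutions $(z,t,s)\mapsto(\varpi z,\varpi^{-p-1}t,s)$. These generate a finite group of order prime to $p$. So there is a fixed point, and it satisfies (T1) and (T3).

Now let $W\to S^4$ be the bundle classified by a generator. There is a cofiber sequence
\[
 \Sph[Y]\to\Sph[W]\to\Sigma^4\Sph[Y],
\]
whose connecting map is multiplication by $\sigma_1$. The Milnor primitive $Q_1$ is nonzero on $H^3(Y;\F_p)$, so $v_1\sigma_1=0$ mod $p$ by the Atiyah--Hirzebruch spectral sequence. Hence $v_1$ lifts to a class $\xi\in\pi_{2p+2}(\Sph[W]/p)$. It is not divisible by $v_1$, because $\sigma_1\neq0$. Its reduction mod $v_1$ comes from $V(1)_{2p+2}Y$, which is spanned by $b$.

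Over $S^2\times S^2$, the bundle $X$ is pulled back from $W$. So the pairing of $\xi$ with $\Xi^\lambda$, which lies in $E_*/p$, is $\pm\lambda v_1\theta_{1,1}$ modulo $v_1$. This identifies the Hurewicz image of $b$ and shows that $\|\theta_{1,1}\|\leq p+1$. If the Hurewicz image were zero, $b$ would be nilpotent in $V(1)_*L_{K(2)}\Sph[Y]$, since the descent filtration is finite. This contradicts Theorem~\ref{thm:ausoni}, and proves (T4).
\end{proof}

Let $\epsilon\in\pi_0L_{K(2)}\Sph[Y]$ be the idempotent corresponding to $\Z_p^\times\subset\Z_p$. Mod $(p,v_1)$, the class $b$ is nilpotent on the complementary factor, and it is invertible for $L_{K(2)}T$. So $\epsilon$ maps to $1$ in $L_{K(2)}T$. For an $\Sph[Y]$-module $Z$, we put
\[
 \M(Z)=\epsilon L_{K(2)}Z/(p,v_1^\infty).
\]
There is a natural map $\Pi(Z)\to\pi_{2i-1}\M(Z)$ for each $i$ in the relevant residue class.

\begin{lemma}\label{lem:inv}
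Let $i\equiv A+B+1$.
\begin{enumerate}
\item If $Z$ is the summand of type $(A,B)$ of a spectrum in \eqref{eq:cof}, then $\pi_{2i-1}(\epsilon L_{K(2)}Z/(p,v_1^r))$ is the group of $\GG$-invariants in its $E$-homology, for all $r\leq\infty$.
\item A function $f\in\HH_{A,B}$ maps to zero in $\pi_{2i-1}\M(\Sigma\Sph[X])$ if and only if $\omega(f)\leq i$.
\item For $f\neq0$ and $i=\omega(f)-(p-1)$, its image is $\langle f\rangle/v_1$ for a unique mod $(p,v_1)$ class $\langle f\rangle$ of type $(A,B)$. If $f=b^kg+\mathcal O(\omega(f)-1)$ with $g\in\HH_{A-k,B-k}$, then $\langle f\rangle=b^k\langle g\rangle$.
\end{enumerate}
\end{lemma}
\begin{proof}
The central subgroup $\Delta\subset\GG$ acts on the generators $zt$, $zs$ and $\Xi-1$ of $E^0X$, modulo higher terms, by $\zeta$, $\zeta$ and $\zeta^2$. So does the diagonal of $\Delta\times\Delta$. Hence the descent spectral sequence for $Z$ is concentrated in internal degrees congruent to $2i-1$ modulo $2p-2$. It vanishes above the line $4<2p-2$, which proves claim 1.

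The image of $f$ in $E$-homology is the linear form $h\Xi^\lambda\mapsto f(h\Theta^\lambda)$, for $\lambda\in\Z_p^\times$, with values in $E_*/(p,v_1^\infty)$. It is invariant, and $\GG$ permutes the modules $E^*[[t,s]]\Xi^\lambda$ transitively. An invariant form is therefore determined by its values on the $t^as^c\Xi$. The value $f(t^as^c\Theta)$ has degree $2(i-1-a-c)$, so it vanishes exactly when $\|f(t^as^c\Theta)\|\leq i-1-a-c$. This proves claim 2. In claim 3, the two sides are invariant and have the same values at $\lambda=1$.
\end{proof}

The same transitivity shows that the invariants for $\epsilon L_{K(2)}\Sph[Y]\wedge V(1)$ are $P(b^{\pm1})$.

\subsection{Computation of the towers in the Bockstein spectral sequence}

\begin{definition}
For $q\in\Pi(T)$ of type $(A,B)$, let $w(q)$ be the infimum of the $i\equiv A+B+1$ such that $q$ maps to zero in $H^1(\hat C/v_1^\infty)_i$.
\end{definition}

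The edge map $\Pi(T)\to H^1(v_1^{-1}C)$ is surjective, and it is bijective outside the diagonal types. Under the conditions of Lemma~\ref{lem:mrw}(3), $w(q)\leq i$ if and only if the image of $q$ lifts to $H^1(C(i))$. So $w(q)$ is the weight at which the tower $q$ begins. In a type that is not special, $H^1(C)$ has no $v_1$-torsion, and $H^1(\hat C/v_1)$ injects in $H^1(\hat C/v_1^\infty)$.

\begin{lemma}\label{lem:compare}
In a type that is not special, $w(f)\leq\omega(f)$ for all $f\in\HH$, with equality if $f$ is standard.
\end{lemma}
\begin{proof}
In these types $\X$ agrees with $\Sigma\Sph[X]$, so the inequality follows from Lemma~\ref{lem:inv}(2). For the equality, by Lemma~\ref{lem:inv}(3), it suffices to show that $\langle\beta\rangle$ is nonzero in $H^1(\hat C/v_1)$ when $\beta=\beta_{l,0}$ or $\beta_{0,l}$, with $l\leq p-1$, is not of special type.

The space $\CP^{p-1}$ splits stably into spheres. So $\beta$ is represented by a stable homotopy class of $X$, and gives a class in $\pi_{2l+1}(T/p)$. By Theorem~\ref{thm:ausoni}, $V(1)_{2l+1}T$ injects in $H^1(\hat C/v_1)$. If the reduction of $\beta$ were zero, $\beta$ would be $v_1$ times a class of odd degree at most $1$. Outside the special types, the only such classes are the multiples of the constant function $1$, in degree $1$. But $\beta\neq0$ in $\Hb$, and for $l=p-1$ we have $\beta=(F-1)1$, which is not a multiple of $1$.
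\end{proof}

\begin{proposition}\label{prop:generic}
In a generic type $(A,B)$, $H^1(C)$ is a free $P(v_1)$-module with one generator in each weight $p^kw_n$. In particular $\dim H^1(C(i))=d_{A,B}(i)$.
\end{proposition}
\begin{proof}
We have $\Pi(T)=\Hb$ by Proposition~\ref{prop:K1}. By Proposition~\ref{prop:basis} and Lemma~\ref{lem:compare}, it has a basis $g_{k,n}$ with pairwise distinct values $w(g_{k,n})=p^kw_n$.
\end{proof}

\begin{proposition}\label{prop:special}
In a special type $(A,B)$, $\dim H^1(C(i))=d_{A,B}(i)+O(\log i)$.
\end{proposition}
\begin{proof}
The $v_1$-torsion of $H^1(C(i))$ has dimension $O(\log i)$ by Lemma~\ref{lem:mrw}. So it suffices to count the $q\in\Pi'$ with $w(q)\leq i$. Let $i\geq p-1$, and let $V\subset\HH$ be the span of the $g_{k,n}$ of weight at most $i$.

Suppose that $\bar\rho(q)$ is not in the image of $V$. It then has a standard representative $f$ with $\omega(f)>i$. By Propositions~\ref{prop:bhm} and \ref{prop:K1}, there is a lift $\xi\in\Pi(\X)$ of $f$ that maps to $q$ up to a multiple of $h_0$; note that $w(h_0)\leq i$. The image of $\xi$ in $\pi_{2i-1}\M(\X)$ is nonzero. Multiplying it by a power of $v_1$, we get a nonzero class $\bar\xi/v_1$, where $\bar\xi$ is a mod $(p,v_1)$ class.

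The image of $\bar\xi$ in $\Sigma\Sph[X]$ is either zero or $\langle f\rangle$, and $\langle f\rangle$ is a nonzero multiple of $b^k\langle\beta_{0,1}\rangle$ or of $b^k\langle\beta_{p-2,0}\rangle$. The transfer to $\Sph[Y]$ sends these, up to units, to $b^k\sigma_1$ and $b^kh_0$. Both are nonzero by Theorem~\ref{thm:ausoni}, so $\langle f\rangle$ does not lift to $\X$. Hence $\bar\xi$ comes from $\Sigma^{-1}\Sph[Y]$, and $\bar\xi\doteq\partial b^{k'}$ for some $k'$. By Lemma~\ref{lem:mrw}(2), $w(q)>i$. This proves the upper bound $d_{A,B}(i)+O(1)$ on the number of towers.

Conversely, a subspace of $V$ of bounded codimension lifts to $\Pi(\X)$. By Lemma~\ref{lem:inv}(2), its image in $\pi_{2i-1}\M(\X)$ comes from the summand of type $(A,B)$ of $\pi_{2i-1}\M(\Sigma^{-1}\Sph[Y])$. The ring map $\Sph[Y]\to T$ sends this summand to $H^0(\hat C/v_1^\infty)_i$. This map is injective, because it is injective on the elements killed by $v_1$, which are spanned by the $b^k/v_1$. By Lemma~\ref{lem:mrw}(1), a subspace of $V$ of codimension $O(\log i)$ therefore gives towers with $w\leq i$.
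\end{proof}

In the diagonal types, distinct leading terms for $X$ can have the same image for $T$. We replace Proposition~\ref{prop:basis} by an argument using $\Phi$.

\begin{lemma}\label{lem:diag}
In a diagonal type, $w(Fq)=p\,w(q)$ for all $q\in\Hb$.
\end{lemma}
\begin{proof}
The weights are odd, so $F$ corresponds to $\Phi$ by Proposition~\ref{prop:frob}. It suffices to show that $\Phi$ is injective on the part of $H^1(\hat C/v_1)$ of diagonal types.

Let $\delta=\beta_{p,1}-\beta_{1,p}$. The function $\beta_{p,0}$ increases by $x'$ when $x$ increases by $px'$, and it is equivariant for $\Delta$. It follows that $\delta=(xy^p-x^py)/p$. So $\delta\in\HH_{1,1}$ and $N\delta=xy$. Since $\theta_{p,1}=\theta_{1,p}$, we have
\[
 \delta=b(\beta_{p-1,0}-\beta_{0,p-1})+\mathcal O(p+2)=b\,(F_x-F_y)1+\mathcal O(p+2).
\]
The function $(F_x-F_y)1$ vanishes in $\Hb$, so $w(\delta)\leq p+2$ by Lemma~\ref{lem:inv}(3).

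Let $\xi_k$ and $\delta_k$ be the reductions mod $v_1$ of $F^k(xy)$ and $F^k\delta$ in weight $p^k(p+2)$. By Lemmas~\ref{lem:F} and \ref{lem:compare}, $\xi_k\neq0$. Since $N\delta_k=\xi_k$ and $N\xi_k=0$, the classes $\xi_k$ and $\delta_k$ are linearly independent. Their weight is congruent to $(-1)^k$ modulo $p+1$. The part of diagonal types has rank $4$ over $P(b^{\pm1})$, so $\xi_0,\delta_0,\xi_1,\delta_1$ is a basis. In each weight, $\Phi$ thus sends a basis $b^l\xi_k,b^l\delta_k$ to the independent classes $b^{pl}\xi_{k+1},b^{pl}\delta_{k+1}$.
\end{proof}

Let $d(i)$ be the number of pairs $(k,n)$ with $k\geq0$, $n\geq1$ and $p^k\mu_n\leq i$.

\begin{proposition}\label{prop:all}
In every type, $\dim H^1(C(i))=d(i)+O(\log i)$.
\end{proposition}
\begin{proof}
If $A\neq B$, this follows from Propositions~\ref{prop:generic} and \ref{prop:special}, because $\mu_n<w_n<\mu_{n+1}$.

Let $A=B$. For real $i$, let $V_i\subset\Hb$ be the subspace where $w\leq i$, and let $v(i)$ be the dimension of its image in $\Hb/F\Hb$. By Lemma~\ref{lem:diag},
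\[
 \dim V_i=v(i)+\dim V_{i/p}.
\]
The image of $V_i$ is stable under $N$, so it is spanned by the $f_n$ with $n<v(i)$.

If $w(f)$ is prime to $p$, then $w(f+Fq)\geq w(f)$ for all $q$. So $f$ lies in the image of $V_i$ if and only if $w(f)\leq i$. This applies to $g_0$, by \eqref{eq:base}. Hence $v(i)=0$ for $i<1$, and then $V_i\subset\bigcap_kF^k\Hb=0$. In particular $\Hb$ injects in $H^1(v_1^{-1}C)$.

It also applies to $f_{2r}$ whenever $m(r)\not\equiv A$. Indeed, by Theorem~\ref{thm:block} and Lemma~\ref{lem:compare},
\[
 w(f_{2r})=\mu_{2r}+1+(p+1)\alpha_{2r},\qquad\alpha_{2r}\leq p-2.
\]
Among any three consecutive integers $r$, two have values $m(r)$ differing by $1$, so one of them qualifies. Therefore $v(i)$ is the number of $n$ with $\mu_n\leq i$, up to $O(1)$. Summing over the $i/p^k\geq1$ gives $\dim V_i=d(i)+O(\log i)$. Finally, $V_i$ has codimension at most $1$ in $H^1(C(i))$ by Proposition~\ref{prop:K1}.
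\end{proof}

\subsection{Computing the ranks of the even $K$-groups}

We now pass to integral coefficients. By \cite{DGM}, the fiber of the trace $K(ku)_p\to T$ is that of $K(\Z)_p\to\TC(\Z)$, and $K_n(ku_p;\Z_p)\cong\pi_nT$ for $n\geq0$. The eigenspace $B=0$ of the latter is $K_n(\ell;\Z_p)$ \cite{Aus05}.

Rationally, $\pi_nT$ vanishes for even $n>0$. For $i\geq2$, $\pi_{2i-1}T$ has rank two. One class, with $B=0$, is detected in $\TC(\Z)$ \cite{BM}. The other, with $B\equiv i-1$, comes from the cyclic homology of $\pi_*ku\otimes\Q$ by Goodwillie's theorem \cite{AR12}.

The integral motivic spectral sequence collapses, because $H^0$ and $H^3$ lie in types that no differential can join. The groups $H^0(\Z_p(i))$ are torsion-free, hence zero for $i>0$. So $\pi_{2i-2}T=H^2(\Z_p(i))$ is finite for $i\geq2$, and
\begin{equation}\label{eq:rank}
 \dim(\pi_{2i-2}T)/p=\dim H^1(C(i))-\dim H^1(\Z_p(i))/p.
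\end{equation}
The last term is at most $3$, since $H^0(C(i))$ has dimension at most $1$.

\begin{theorem}\label{thm:exact}
Let $p\geq5$, $i\geq2$ and $B\in\Z/(p-1)$, with $i-2B\not\equiv0,1$ modulo $p-1$. Let $A=i-1-B$, and let $d_{A,B}(i)$ be as in Definition~\ref{def:w}. Consider the eigenspaces on which $\psi^\zeta$ acts by $\zeta^B$.
\begin{itemize}
\item The eigenspace of $K_{2i-1}(ku_p;\F_p)$ has dimension $d_{A,B}(i)$.
\item The eigenspace of $K_{2i-2}(ku_p;\Z_p)$ is a direct sum of nontrivial finite cyclic groups. Their number is $d_{A,B}(i)-1$ if $A=0$ or $B=0$, and $d_{A,B}(i)$ otherwise.
\end{itemize}
In particular, $K_{2i-2}(\ell;\Z_p)$ has $p$-rank $d_{i-1,0}(i)-1$ for $i\not\equiv0,1$ modulo $p-1$.
\end{theorem}
\begin{proof}
The type is generic, so $\pi_{2i-1}(T/p)=H^1(C(i))$, and the first claim is Proposition~\ref{prop:generic}. In this type $H^1(\Z_p(i))=\pi_{2i-1}T$ is torsion-free. It has rank $1$ if $A=0$ or $B=0$, and is zero otherwise. The second claim follows from \eqref{eq:rank}.
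\end{proof}

\begin{theorem}\label{thm:main}
For $p\geq5$,
\[
 \dim_{\F_p}K_{2n}(ku)/p=2\,\Gamma\Big(\frac n{p+1}\Big)+2\,\Gamma\Big(\frac n{p^2+p}\Big)+O(\log n).
\]
The same formula holds for $K_{2n}(ku_p;\Z_p)$. It holds with the main term divided by $p-1$ for each Adams eigenspace, and in particular for $K_{2n}(\ell;\Z_p)$. In each case the ratio of the $p$-rank to $\sqrt n$ has finite positive upper and lower limits, and these limits are distinct.
\end{theorem}
\begin{proof}
Let $i=n+1$ and $x=i/(p+1)$. By \eqref{eq:rank} and Proposition~\ref{prop:all}, each eigenspace of $\pi_{2n}T$ has $p$-rank $d(i)+O(\log i)$. The sequence $\mu$ is increasing and $\mu_{2r}=p^2(p+1)m(r)$. So the number of its terms that are at most $i/p^k$ is $2\,\Gamma(x/p^{k+2})+O(1)$. Using $\Gamma(x/p^2)=\Gamma(x)/p$, we get
\[
 d(i)=2\sum_{k\geq2}\Gamma(x/p^k)+O(\log i)=\frac2{p-1}\big(\Gamma(x)+\Gamma(x/p)\big)+O(\log i).
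\]
Replacing $i$ by $n$ changes this by $O(1)$. This proves the claims for $ku_p$ and $\ell$.

The homotopy groups of the fiber of $K(\Z)_p\to\TC(\Z)$ have a bounded number of generators, by \cite{BM} and the Quillen--Lichtenbaum theorem \cite[Chapter VI]{Wei}. The groups $K_*(ku)$ are finitely generated. So the $p$-ranks of $K_{2n}(ku)$ and $\pi_{2n}T$ differ by $O(1)$.

Finally, $(\Gamma(x)+\Gamma(x/p))/\sqrt x$ is continuous, positive, and invariant under $x\mapsto p^2x$. It is not constant, because its numerator is constant on some interval.
\end{proof}

\appendix
\section{Appendix: table of the first towers for $\ell$ at $p=5$}

The table lists the data of Definition~\ref{def:w} for $(A,B)=(2,0)$, that is for $\ell$ in the weights $i\equiv3$ modulo $4$.
\[
\begin{array}{|c|c|c|c|c|}\hline
 n&e(n)&(\alpha_n,\gamma_n)&u_n&w_n\\\hline
 0&0&(2,4)&15&3\\
 1&1&(1,3)&39&39\\
 2&5&(1,3)&159&159\\
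 3&6&(4,2)&195=5w_1&183\\
 4&10&(4,2)&315&315\\
 5&11&(3,1)&339&339\\
 6&25&(1,3)&759&759\\
 7&26&(4,2)&795=5w_2&783\\
 8&30&(4,2)&915=5w_3&903\\
 9&31&(3,1)&939&939\\
 10&125&(1,3)&3759&3759\\\hline
\end{array}
\]
Along $i\equiv3$ modulo $4$, the number of cyclic summands of $K_{2i-2}(\ell;\Z_5)$ starts at $0$ and increases by one exactly at
\[
 i=15,\,39,\,75,\,159,\,183,\,195,\,315,\,339,\,375,\,759,\,783,\,795,\,903,\,915,\,939,\,975,\,1575,\dots
\]

\end{document}
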